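\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assump}{Assumption}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\bar\theta}
\DeclareMathOperator{\Rent}{Rent}

\title{Pricing an Approval Cutoff with Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm approves a project when its manager's private stake clears a cutoff
that varies with her private forecast. What must it pay for honest reports?
\citet{cowgill} shows that the cost is a weighted total of the cutoff's
upward bends. We give a short proof, in full generality, that starts from the
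incentive constraints. Any feasible rent schedule is one fixed schedule plus a
convex function, and by Jensen's inequality the convex function cannot save
the firm money.
\end{abstract}

\section{Introduction}

A firm deciding on an expansion consults a manager who knows the odds of high
demand and has her own stake in the decision. It observes neither the odds nor
the stake, but it can tie her pay to realized demand. Suppose it wants to
expand exactly when her stake reaches a cutoff that depends on her forecast.
How much rent does this rule cost?

The main theorem of \citet[Theorem~2]{cowgill} gives the answer. A cutoff can
be implemented only if it is locally a difference of convex functions, and its
cost is then an integral against the positive part of its second derivative.
We reprove this theorem with no added assumption (Theorem~\ref{thm:cost}).
The cutoff may touch the stake bounds, its curvature may be singular or have
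infinite mass, and the forecast distribution is arbitrary.

Write $c$ for the cutoff and $R(p)$ for the utility of the lowest-stake manager
at forecast $p$. Honest reporting asks that $R$ and $R-c$ be convex. Our proof
rests on replacing these two constraints by one:
\[
R\text{ and }R-c\text{ are convex}
\quad\Longleftrightarrow\quad
R-R^c\text{ is convex},
\]
where $R^c$ is Cowgill's candidate for the cheapest schedule. The candidate is
then feasible because zero is convex. It is cheapest by Jensen's inequality.
The same inequality covers infinite costs and shows that every minimizer
vanishes at the mean forecast.

The original proof instead computes the cost of every competing schedule. It
first represents an arbitrary convex function as an integral of hinges, using a
test-function calculation and a uniqueness argument for distributions. It then
builds a second hinge integral, from the negative curvature, to check
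feasibility, and it treats minimizers by a separate normalization. None of these
steps is needed here. We also obtain the two convexity constraints directly,
without the envelope lemma and the two-dimensional subgradient characterization
from which Cowgill derives them. As an application, we shorten the proof of his
test for keeping the public-forecast rule (Theorem~\ref{thm:benchmark}).

\paragraph{Related literature.}
The model, both theorems, the two convexity constraints and the formula for
$R^c$ are due to \citet{cowgill}, whose proofs are the only earlier ones we
know. We keep his use of Tonelli's theorem to evaluate $R^c$. Like him, we use
the minimality of the positive part of a signed measure.

The convex analysis is classical \citep{hartman,dudley}, and we claim no
novelty for the fact that a difference of convex functions of one variable has
a minimal decomposition. The closest argument is in \citet[Section~5]{kong}.
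They minimize the Lipschitz constant of a convex correction by comparing
curvature measures, which they read off from one-sided slopes, as we do.

The incentive argument also uses familiar ideas. Reports that produce the same
decision must carry the same price, which is the taxation principle
\citep{hammond}. Truthful utility is convex \citep{rochet}. Tangent lines to a
convex function form a proper scoring rule \citep{savage}, and mixtures of
hinges generate such rules \citep{schervish}. Cowgill writes payments in
tangent form in his appendix on constructing an optimal cutoff. Our
contribution is the shorter route through these ingredients.

Section~\ref{sec:setup} gives the model. Section~\ref{sec:floors} states the
incentive conditions, and Section~\ref{sec:cost} prices a cutoff.
Section~\ref{sec:benchmark} treats the benchmark. The appendix contains all
proofs.

\section{Setup}
\label{sec:setup}

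The manager's type is a stake $\theta\in\Theta=[\tl,\tu]$ and a forecast $p$ in
an open interval $\cP=(\underline p,\bar p)\subseteq(0,1)$. Given her type, a
contractible state $\omega\in\{0,1\}$ equals one with probability $p$. The
forecast has distribution $G$ on $\cP$, with mean $\mu\in\cP$. We write $\E$ for
expectation over $p\sim G$.

A mechanism is a measurable pair $(x,\tau)$. After the report
$(\hat\theta,\hat p)$, the firm approves with probability
$x(\hat\theta,\hat p)$ and the manager pays
$\tau(\hat\theta,\hat p,\omega)\in\mathbb R$. This report gives type
$(\theta,p)$ the payoff
\begin{equation}
\theta x(\hat\theta,\hat p)-p\,\tau(\hat\theta,\hat p,1)
-(1-p)\,\tau(\hat\theta,\hat p,0).
\label{eq:payoff}
\end{equation}
Let $T(\theta,p)$ be her expected payment and $U=\theta x-T$ her payoff when she
tells the truth. The mechanism is \emph{BIC/IR} if, for every type in
$\Theta\times\cP$, the truth maximizes \eqref{eq:payoff} over all reports and
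$U\ge0$. It is \emph{admissible} if $T$ is also integrable under the type
distribution.

\begin{definition}[Cutoffs, floors and rent]
A \emph{cutoff} is a measurable function $c:\cP\to\Theta$. An
\emph{implementation} of $c$ is a BIC/IR mechanism with allocation
$x_c(\theta,p)=\one\{\theta\ge c(p)\}$. A \emph{floor} for $c$ is the function
$R(p)=U(\tl,p)$ of some implementation. The \emph{rent} $\Rent(c)$ is the
infimum of $\E R$ over admissible implementations, with
$\inf\varnothing=+\infty$.
\end{definition}

\paragraph{Running example.}
Let $p$ be uniform on $(0,1)$ and let $\Theta=[0,\frac12]$. Writing
$z_+=\max\{z,0\}$, take $c(p)=\min\{\frac12,(\frac34-p)_+\}$. The slope of this
cutoff falls by one at $\frac14$ and rises by one at $\frac34$.

\section{Floors That Implement a Cutoff}
\label{sec:floors}

We first remove the payments from the problem.

\begin{prop}[Implementing floors]
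\label{prop:floors}
A function $R:\cP\to\mathbb R$ is a floor for $c$ if and only if $R\ge0$ and
both $R$ and $R-c$ are convex. Every implementation with floor $R$ has expected
payment $T=c\,x_c-R$.
\end{prop}

The two convexity conditions come from the lowest and highest stakes. When they
hold, the firm can draw tangents to $R$ and $c$ at the reported forecast and
evaluate them at the realized state. It always pays the first, and it charges
the second upon approval.

Since $c$ is bounded, an implementation is admissible exactly when
$\E R<\infty$. Hence $\Rent(c)$ is the infimum of $\E R$ over all floors.

\section{The Price of a Cutoff}
\label{sec:cost}

A function on $\cP$ is \emph{locally DC} if, on each compact subinterval, it
equals a difference of two finite convex functions at every point. Primes denote
right derivatives. A finite convex function on an open interval is the integral
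of its right derivative, which is nondecreasing and right-continuous
\citep[Section~24]{rockafellar}. So a locally DC function $f$ is the integral of
$f'$, and its second distributional derivative is the Stieltjes measure of $f'$:
\begin{equation}
D^2f\bigl((a,b]\bigr)=f'(b)-f'(a).
\label{eq:stieltjes}
\end{equation}
In particular, $D^2f\ge0$ says that $f'$ is nondecreasing, that is, that $f$ is
convex. Signed measures are evaluated and compared on relatively compact Borel
subsets of $\cP$, where they are finite.

For a locally DC cutoff, let $(D^2c)_+$ be the positive part of $D^2c$. Define
\begin{align*}
K_\mu(p,t)&:=(p-t)_+-\one\{t<\mu\}(p-t),\\
J_G(t)&:=\E(p-t)_+-(\mu-t)_+,\\
R^c(p)&:=\int_{\cP}K_\mu(p,t)\,d(D^2c)_+(t).
\end{align*}
The hinge $K_\mu(p,t)$ equals $(t-p)_+$ for $t<\mu$ and $(p-t)_+$ for
$t\ge\mu$. Because $\E p=\mu$, its expectation is $J_G(t)$.

\begin{theorem}[Cowgill's rent formula]
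\label{thm:cost}
A cutoff that is not locally DC has no floor. If $c$ is locally DC, then $R^c$
is finite everywhere and is a floor for $c$, and
\[
\Rent(c)=\E R^c=\int_{\cP}J_G(t)\,d(D^2c)_+(t)\in[0,+\infty].
\]
When this value is finite, $R^c$ has least cost and every least-cost floor
vanishes at $\mu$. When it is infinite, every floor has infinite expectation.
\end{theorem}

The proof identifies all the floors: they are the nonnegative functions $R$ for
which $R-R^c$ is convex. Moving from $R^c$ to another floor thus amounts to
adding a proper scoring rule that is paid whatever the firm decides. The manager
can secure an average score of $R(\mu)\ge0$ from this rule by always announcing
the mean, and she does at least as well by using her forecast. The added rule
therefore cannot lower the firm's cost.

\paragraph{Running example.}
Here $(D^2c)_+$ is a unit mass at $\frac34$. So $R^c(p)=(p-\frac34)_+$ and the
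rent is $\frac1{32}$. Adding a quadratic scoring rule gives the floor
$R^c(p)+(p-\frac12)^2$, which costs $\frac1{12}$ more.

\section{Keeping the Public-Forecast Rule}
\label{sec:benchmark}

Now let the firm choose among all admissible mechanisms, including randomized
ones. Approval is worth $V(p)$ to the firm, where $V$ is affine, and its profit
is the expectation of $Vx+T$. Let $F(\cdot\mid p)$ be the conditional
distribution of the stake. Under the assumption below, a firm that saw $p$ and
sold approval at the price $z\in\Theta$ would earn
\[
B(z,p):=[V(p)+z]\,[1-F(z\mid p)].
\]

\begin{assump}[Cowgill's benchmark conditions]
\label{as:benchmark}
Each $F(\cdot\mid p)$ has a strictly positive density on $\Theta$. There is a
measurable $c^0:\cP\to(\tl,\tu)$ such that $c^0(p)$ maximizes $B(\cdot,p)$ for
every $p$. The essential infimum and supremum of $p$ under $G$ are
$\underline p$ and $\bar p$.
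\end{assump}

\begin{theorem}[Cowgill's benchmark test]
\label{thm:benchmark}
Under Assumption~\ref{as:benchmark}, the following are equivalent: some optimal
mechanism has allocation $x_{c^0}$; $\Rent(c^0)=0$; $c^0$ is concave. If
$0<\Rent(c^0)<\infty$, another cutoff earns strictly more. If
$\Rent(c^0)=+\infty$, then $c^0$ has no admissible implementation.
\end{theorem}

This is Theorem~3 of \citet{cowgill}. When the rent is positive, the firm can
cancel all payments that follow rejection and leave its approval offers alone.
It saves the subsidy on managers who still decline, and it gains on those who
switch. This change is the endpoint of Cowgill's family of perturbations, and he
uses it under other hypotheses in his clipped-affine construction. It suffices
here because the benchmark margin $V+c^0$ is strictly positive.

\section{Conclusion}

The incentive constraints of a cutoff rule say that the floor is at least as
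convex as $R^c$. Once they are written this way, the rent formula follows from
Jensen's inequality, and $R^c$ is the only floor whose cost has to be computed.

\clearpage
\appendix

\section*{Reading Guide}

Appendix~\ref{app:cost} is the whole proof of the rent formula, starting from
the definition of a mechanism. Appendix~\ref{app:benchmark} proves the
application. Neither relies on a result of \citet{cowgill}.

\section{Proof of the Rent Formula}
\label{app:cost}

\begin{proof}[Proof of Proposition~\ref{prop:floors}]
Take an implementation with floor $R$. Its utility $U$ is the maximum of the
payoffs \eqref{eq:payoff}, so it is convex in $p$ and $1$-Lipschitz in $\theta$.
At a given $p$, two stakes that receive the same decision make the same expected
payment, since each can imitate the other. Thus $U(\cdot,p)$ is constant on
$[\tl,c(p))$ and has slope one on $[c(p),\tu]$. By continuity,
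\[
U(\theta,p)=R(p)+(\theta-c(p))_+,
\]
which is the formula for $T$. Setting $\theta=\tl$ and $\theta=\tu$ shows that
$R$ and $R-c$ are convex. Participation gives $R\ge0$.

Conversely, let $R\ge0$ with $R$ and $R-c$ convex. Write
$\ell_f(y):=f(\hat p)+f'(\hat p)(y-\hat p)$ for the tangent to $f$ at the
reported forecast, and set
\[
\tau(\hat\theta,\hat p,\omega)
:=x_c(\hat\theta,\hat p)\,\ell_c(\omega)-\ell_R(\omega).
\]
This is measurable because $R'$ and $(R-c)'$ are monotone. Type $(\theta,p)$
gets $\ell_R(p)\le R(p)$ from any rejected report, and
$\theta+\ell_{R-c}(p)\le\theta+R(p)-c(p)$ from any approved report. The truth
attains the larger of the two bounds. That payoff is nonnegative and equals
$R(p)$ when $\theta=\tl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
If $c$ has a floor $R$, then $c=R-(R-c)$ is locally DC. So let $c$ be locally
DC, and write $\nu=D^2c$.

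\emph{1. The candidate.}
Each hinge $K_\mu(\cdot,t)$ is nonnegative, convex, $1$-Lipschitz and zero at
$\mu$. If $p$ and $\mu$ lie in a compact interval $I\subset\cP$, then
$K_\mu(p,t)=0$ for $t\notin I$, and $\nu_+(I)<\infty$. Hence $R^c$ is finite,
nonnegative, convex and zero at $\mu$, and dominated convergence gives
\[
(R^c)'(p)=\int_{\cP}\bigl(\one\{t\le p\}-\one\{t<\mu\}\bigr)\,d\nu_+(t).
\]
By \eqref{eq:stieltjes}, $D^2R^c=\nu_+$. By Tonelli's theorem,
$\E R^c=\int J_G\,d\nu_+$.

\emph{2. Two constraints become one.}
For any finite convex $R$,
\[
R-c\text{ is convex}
\iff D^2R\ge\nu
\iff D^2R\ge\nu_+
\iff R-R^c\text{ is convex}.
\]
The middle equivalence holds because $D^2R\ge0$: on the positive set of a Hahn
decomposition of $\nu$ the two inequalities coincide, and on the negative set
both are automatic. Convexity of $R-R^c$ also implies convexity of $R$. By
Proposition~\ref{prop:floors}, the floors are therefore exactly the finite
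$R\ge0$ with $R-R^c$ convex. In particular, $R^c$ is a floor.

\emph{3. Jensen's inequality.}
For any floor $R$, the convex function $R-R^c$ lies above its tangent at $\mu$.
Thus $R(p)\ge R^c(p)+R(\mu)+s(p-\mu)$ for some real $s$ and all $p$. Taking
expectations,
\[
\E R\ \ge\ \E R^c+R(\mu)\ \ge\ \E R^c
\qquad\text{in }[0,+\infty].
\]
So $\Rent(c)=\E R^c$. If this is infinite, so is every $\E R$. If it is finite,
$\E R=\E R^c$ forces $R(\mu)=0$.
\end{proof}

\section{Proof of the Benchmark Test}
\label{app:benchmark}

\begin{proof}[Proof of Theorem~\ref{thm:benchmark}]
The distribution $G$ puts mass on both sides of every $t\in\cP$, so
$J_G(t)=\E K_\mu(p,t)>0$. By Theorem~\ref{thm:cost}, $\Rent(c^0)=0$ exactly when
$c^0$ is locally DC with $(D^2c^0)_+=0$, that is, when $c^0$ is concave. If
$\Rent(c^0)=+\infty$, no floor is integrable, so no implementation is
admissible. Two cases remain. In both we use that a cutoff $c$ with floor $R$
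gives the firm $(V+c)x_c-R$ at each type.

\emph{1. Zero rent.}
Since $c^0$ is concave, $R=0$ is a floor, and it earns $\E B(c^0(p),p)$. The
posted-price argument of \citet{myerson} and \citet{riley} shows that no
admissible mechanism earns more. Fix such a mechanism and a forecast $p$.
Incentive compatibility makes $x(\theta,p)$ a subgradient of the convex
Lipschitz function $U(\cdot,p)$. So $x(\cdot,p)$ is nondecreasing, and outside a
countable set it agrees with the distribution function of a random price
$Z\in\Theta$. Since $U(\tl,p)\ge0$,
\[
U(\theta,p)\ge\int_{\tl}^{\theta}x(y,p)\,dy=\E_Z(\theta-Z)_+ .
\]
Outside that countable set, the firm's payoff $(V+\theta)x-U$ is thus at most
$\E_Z[(V+Z)\one\{Z\le\theta\}]$. Averaging over the atomless $F(\cdot\mid p)$
bounds its conditional profit by $\E_ZB(Z,p)\le B(c^0(p),p)$.

\emph{2. Positive finite rent.}
We have $V(p)+c^0(p)>0$ for every $p$. Otherwise any $z\in(c^0(p),\tu)$ would
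give, with $p$ suppressed,
\[
B(z)-B(c^0)=(z-c^0)[1-F(z)]-(V+c^0)[F(z)-F(c^0)]>0 .
\]
Let $R$ be a least-cost floor for $c^0$, and set
\[
\tilde c:=\max\{\tl,\,c^0-R\},
\qquad
\tilde R:=\max\{\tl+R-c^0,\,0\}.
\]
Then $\tilde c$ is a cutoff, $0\le\tilde R\le R$, and both $\tilde R$ and
$\tilde R-\tilde c=R-c^0$ are convex. So $\tilde R$ is an integrable floor for
$\tilde c$. It vanishes wherever $\tilde c>\tl$. The firm's gain from the change
at type $(\theta,p)$ is therefore
\[
\begin{cases}
R(p), & \theta<\tilde c(p),\\
V(p)+c^0(p), & \tilde c(p)\le\theta<c^0(p),\\
0, & \theta\ge c^0(p).
\end{cases}
\]
The gain is nonnegative, and it is positive when $R(p)>0$ and $\theta<c^0(p)$.
This event has positive probability because $\E R>0$ and $F(c^0(p)\mid p)>0$.
Hence $\tilde c$ earns strictly more than the best implementation of $c^0$.
\end{proof}

\end{document}
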